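\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\usepackage[english]{babel}

\title[Noncommutative Donaldson Invariants]{Donaldson Invariants of \\[4pt] Toric Noncommutative Four-Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\DD}{\mathbb{D}}
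\newcommand{\FF}{\mathbb{F}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\pp}{\mathsf{p}}
\newcommand{\sg}{\mathsf{g}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\sfs}{\mathsf{s}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\n}{\nabla}
\newcommand{\D}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ep}{\epsilon}
\newcommand{\Fo}{F^\circ}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

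\begin{abstract}
We construct Donaldson invariants for the toric noncommutative deformations $M_\theta$ of a four-manifold with $b^+>1$ and a locally free action of the two-torus, for every irrational $\theta$. For the product of a surface of genus $g\geq1$ with a noncommutative torus we compute the invariants of all bundles of primitive rank. In rank one the Donaldson series is $\ee^{Q/2}\prod_{n\geq1}\big(1+t^2\sin^2(\pi n\theta)/(\pi n)^2\big)^{2g-2}$. For $g\geq2$ it determines $\pm\theta$ modulo $\ZZ$ and, unlike its classical counterpart, cannot be expressed through finitely many basic classes.
\end{abstract}

\maketitle
\tableofcontents
\parskip 1ex

\section{Introduction}

In this paper we define Donaldson invariants for a class of toric noncommutative four-manifolds and evaluate them in closed form on an infinite family. Let $M$ be a closed oriented four-manifold with $b^+>1$ on which the two-torus acts with finite stabilisers, and let $M_\theta$ be its deformation in the sense of \cite{cl}. We show that for irrational $\theta$ the moduli spaces of instantons on $M_\theta$ are compact. Under a coprimality condition which allows reducible solutions to be avoided, they yield polynomials on $H^2(M,\RR)$ that do not depend on the metric. For $M=\Sigma\times\TT^2$, with $\Sigma$ a surface of genus $g\geq1$, the polynomials of $\U(1)$ gauge theory add up to
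\begin{equation}\label{intro}
\ee^{Q(\alpha)/2}\,Z_\theta(t)^{2g-2},\qquad
Z_\theta(t):=\prod_{n=1}^\infty\left(1+\frac{t^2\sin^2(\pi n\theta)}{\pi^2n^2}\right),
\end{equation}
where $Q(\alpha)=\int_M\alpha^2$ and $t=\int_{\TT^2}\alpha$. A formula of the same shape holds whenever the rank is a primitive element of $\ZZ+\theta\ZZ$ (Theorem~\ref{th:main}). Thus the invariants vary with $\theta$, although the deformation is isospectral, and they do not have the form prescribed classically by the structure theorem of \cite{km}.

The local theory of instanton moduli spaces on $M_\theta$ is due to Brain, Landi and van Suijlekom \cite{blvs}, who construct charts and compute dimensions. That noncommutativity can prevent instantons from shrinking was discovered on $\RR^4$ by Nekrasov and Schwarz \cite{ns} (\emph{cf}.\ \cite{ans} for tori). Deformations of Donaldson theory have been proposed through formal path integrals in \cite{gp,sako}, but we know of no earlier rigorous definition or calculation on a compact manifold with irrational parameter. On the classical side, the rank two invariants of $\Sigma\times\TT^2$ were found in \cite{munoz}. Invariants of higher rank were predicted in \cite{mm} and defined in \cite{kr}, and were computed in rank three for the elliptic surfaces $E(n)$ in \cite{dx}.

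Our definition follows the pattern of \cite{dk}, but the classical compactness argument is not available: it rests on localising a connection in small balls, and $M_\theta$ has none. We replace it by an estimate for Hilbert--Schmidt operators, which turns concentration of curvature into a finite-dimensional representation of $C^\infty(M_\theta)$. The estimate is uniform in $\theta$, and this is also the key to the calculation. It makes the invariants continuous in $\theta$, so that they are limits of classical invariants whose rank tends to infinity. We compute the latter directly, using the Fourier--Mukai transform of \cite{bri} and a degeneration of theta functions.

We proceed as follows. In \S\ref{se:gauge} we fix notation for gauge theory on $M_\theta$, and in \S\ref{se:cpt} we prove compactness. In \S\ref{se:inv} we define the invariants and establish their independence of the metric and their continuity in $\theta$.

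In \S\ref{se:hilb} we count sections of line bundles on the Hilbert scheme of points of an elliptic surface. The use of products of determinants there, and the tent function which governs their leading terms, are adapted from the work of Haiman \cite{haiman} and Cavey \cite{cavey} on the affine plane and on toric surfaces.

In \S\ref{se:prod} we deduce the formula for $\Sigma\times\TT^2_\theta$. It implies that instantons exist for every invariant metric, in every class of primitive rank allowed by the energy identity. We finish by showing that a positive power of $Z_\theta$ is a finite sum of exponentials only for rational $\theta$. Actions with stabilisers of positive dimension, such as the one defining $S^4_\theta$, are not treated here.

\section{Instantons on Toric Noncommutative Four-Manifolds}\label{se:gauge}

Throughout, $M$ is a closed connected oriented four-manifold on which $\TT^2=\RR^2/\ZZ^2$ acts effectively with finite stabilisers. All metrics are invariant. We begin by collecting the elementary estimates that we need, with constants independent of $\theta$.

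\subsection{The deformed algebra}
Every function on $M$ is a sum of components $f_r$ of weight $r\in\ZZ^2$. For $\theta\in\RR$, let $A_\theta$ be the rotation $C^*$-algebra, generated by unitaries with
$$
U^rU^s=\ee^{\pi\ii\theta(r_1s_2-r_2s_1)}\,U^{r+s}.
$$
We write $\tr$ for its canonical faithful trace, extended to matrices by summing over the diagonal. The map $f\mapsto\sum_rf_r\otimes U^r$ identifies $C^\infty(M)$ with the space of smooth equivariant functions $M\to A_\theta$. Their pointwise product defines the algebra $\A=C^\infty(M_\theta)$ \cite{cl,cdv}. Tensors are treated in the same way, and the involution, the exterior derivative, the Hodge operator and the Levi-Civita connection are undeformed.

We write $|f|_\infty$ for the supremum over $M$ of the operator norm. The $L^2$-norm $\|f\|$ defined by $\tr$ is the classical one, and hence so are the Sobolev $H^s$-norms $\|f\|_s$.

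\begin{lem}\label{le:sob}
With constants independent of $\theta$, the following hold.
\begin{enumerate}
\item[(i)] $|f|_\infty\leq C\|f\|_5$.
\item[(ii)] For $s\geq10$ one has $\|ff'\|_s\leq C_s\|f\|_s\|f'\|_s$, and the product is jointly continuous in $(\theta,f,f')$.
\item[(iii)] If $\theta_j\to\theta$, every projection $\pp\in\mathrm{M}_n(\A)$ is a $C^\infty$-limit of projections over $M_{\theta_j}$.
\end{enumerate}
\end{lem}

\proof
We have $|f|_\infty\leq C\sum_r\|f_r\|_3$. Differentiation along the orbits multiplies $f_r$ by a linear function of $r$, so (i) follows from the Cauchy--Schwarz inequality. For (ii), apply the Leibniz rule and estimate the factor with fewer derivatives by (i). Continuity follows because it is clear on finite sums of homogeneous elements. For (iii), take $\frac12+(\pp-\frac12)(1+4(\pp^2-\pp))^{-1/2}$, computed as a power series in the product of $M_{\theta_j}$.
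\endproof

\subsection{Connections and the instanton equation}
A vector bundle over $M_\theta$ is a Hermitian right module $\E=\pp\A^n$. Its elements are the equivariant sections of a bundle over $M$ with fibres $\E_x=\pp(x)A_\theta^n$. A compatible connection has the form $\n=\pp\,\D+a$ with $a=\pp a\pp=-a^*$. It has a parallel transport along paths in $M$, by unitary $A_\theta$-linear maps. For an $\End(\E)$-valued tensor $u$, with components $u_I$ in an orthonormal frame, we put $N(u)=\sum u_I^*u_I$ and $|u|_\infty^2=|N(u)|_\infty$.

The trace takes $\End(\E)$-valued forms to ordinary invariant forms. With $F$ the curvature, it defines the Chern character
$$
v=(\rho,v_1,v_2)=\ch(\E):=[\tr\exp(\ii F/2\pi)]\in H^{\mathrm{ev}}(M,\RR).
$$
The real number $\rho$ is the \emph{rank}, always assumed positive, and $\Delta(v):=\int_M(v_1^2-2\rho v_2)$ is the \emph{discriminant}. Let $\omega$ be the harmonic form representing $-2\pi\ii\,v_1/\rho$. It is invariant, hence central, and we set $\Fo:=F-\omega\cdot1$.

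\begin{defn}
An \emph{instanton} is a compatible connection for which $\Fo$ is anti-self-dual. We write $\mM_\theta(v)$ for the set of unitary isomorphism classes of pairs $(\E,\n)$, where $\ch(\E)=v$ and $\n$ is an instanton.
\end{defn}

For $v_1=0$ this is the equation of \cite{blvs}, with the opposite orientation. Every instanton satisfies
\begin{equation}\label{energy}
\|\Fo\|^2=\int_M\tr(\Fo\wedge\Fo)=4\pi^2\Delta(v)/\rho .
\end{equation}

Adding the Grassmann connection on $(1-\pp)\A^n$ turns $\n$ into the connection $\D+b$ on $\A^n$, with $b=a+(2\pp-1)\D\pp$. Thus $\D_\n^*+\D_\n^+$, acting on $\End(\E)$-valued one-forms, is a direct summand of the classical operator $\D^*+\D^+$ perturbed by left and right multiplications. By Lemma~\ref{le:sob} it is Fredholm and obeys the usual elliptic estimates, with constants depending on Sobolev norms of $\pp$ and $a$ but not on $\theta$. The same applies to $\D_\n^*\D_\n$.

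\section{Compactness of the Moduli Space}\label{se:cpt}

In this section we bound the curvature of an instanton in the operator norm and then use this bound to fix a gauge. Both steps use smoothing operators built from parallel transport.

\subsection{Smoothing operators}
We say that a metric and an instanton are \emph{normalised} if the injectivity radius is at least $10$ and the Riemann tensor $\mathrm{Rm}$, its first derivative, $\omega$ and $\Fo$ all have supremum norm at most $1$. This can always be arranged by rescaling the metric, which does not affect \eqref{energy}.

\begin{lem}\label{le:bern}
For a normalised instanton, $|\n^j\Fo|_\infty$ is bounded in terms of $j$ and the derivatives of $\mathrm{Rm}$ of order at most $j$.
\end{lem}

\proof
We use Bernstein's method. Since $\D_\n\Fo=0=\D_\n^*\Fo$, the Weitzenb\"ock formula expresses $\n^*\n\,\n^j\Fo$ as a sum of terms bilinear in $\n^{j-i}\Fo$ and in $\n^i\Fo$ or $\n^i\mathrm{Rm}$, for $0\leq i\leq j$. Assume the result in orders below $j$, and put
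$$
X=|\n^j\Fo|_\infty,\qquad h=N(\n^j\Fo)+B\,N(\n^{j-1}\Fo),
$$
with $B>0$. Choose a point $x$ and a state $\psi$ on $\End(\E_x)$ with $\psi(h)=|h|_\infty$. Then $\psi(N(\n^j\Fo))\geq X^2-CB$. If $\psi$ is extended by radial parallel transport, the scalar function $\psi(h)$ has a maximum at $x$. Therefore
$$
0\leq\psi(\n^*\n h)\leq C(X^2+1)+CB-2B(X^2-CB),
$$
and the choice $B=C$ bounds $X$.
\endproof

\begin{lem}\label{le:hs}
Let $h(x,y):\E_y\to\E'_x$ be a continuous equivariant family of $A_\theta$-linear maps. The operator $L^2(\E)\to L^2(\E')$ with kernel $h$ has squared Hilbert--Schmidt norm $\iint\tr(h^*h)\,\D x\,\D y$.
\end{lem}

\proof
Passing to matrix entries, we may take $\E=\E'=\A$. An orthonormal basis of $L^2(\A)$ is given by elements $f\otimes U^r$, with $f$ running through a homogeneous orthonormal basis of $L^2(M)$. Right multiplication by $U^r$ preserves the norm of $L^2(A_\theta,\tr)$. The image of $f\otimes U^r$ therefore has the same norm as $x\mapsto\int h(x,y)f(y)\,\D y$. Now apply Parseval's identity in $y$.
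\endproof

Fix a smooth cut-off function $\varphi\geq0$, equal to $1$ near $0$ and vanishing beyond $1$. For a normalised instanton and $0<\ep\leq1$, let $K_\ep$ be the operator with kernel
$$
k_\ep(x,y)=c_\ep(y)\,\varphi(\mathrm{dist}(x,y)/\ep)\,P(x,y).
$$
Here $P(x,y)$ is parallel transport along the shortest geodesic, and $c_\ep(y)$ is chosen so that the scalar factor has integral $1$ in $x$. We put $K=K_1$, and use the same notation on $\E$-valued forms. For $\eta\in\E$, let $L_\eta:L^2(\A)\to L^2(\E)$ be the map $f\mapsto\eta f$. Lemma~\ref{le:hs} gives universal positive constants such that
\begin{equation}\label{hs}
c\,\ep^{-2}\|\eta\|\leq\|K_\ep L_\eta\|_\HS\leq C\ep^{-2}\|\eta\| .
\end{equation}
The variation of parallel transport is an integral of curvature. Hence the first covariant derivatives of $k_1$ are universally bounded, and the higher ones are controlled by Lemma~\ref{le:bern} and the derivatives of $\mathrm{Rm}$ and $\omega$.

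\subsection{The curvature bound}
The next result shows that curvature can concentrate only at rational parameters of small denominator.

\begin{prop}\label{pr:curv}
There is a universal constant $C_0$ with the following property. Let $\theta_j\to\theta$ and $v_j\to v$, and let the metrics $\sg_j$ converge smoothly to a metric $\sg$. Suppose that there are instantons in $\mM_{\theta_j}(v_j)$, for the metrics $\sg_j$, with $|\Fo_j|_\infty\to\infty$. Then $nm\theta\in\ZZ$ for some integer $1\leq n\leq C_0\Delta(v)/\rho$, with $m$ the order of the stabiliser of some point of $M$.
\end{prop}

\proof
Write $|\Fo_j|_\infty=\lambda_j^{-2}$ and replace $\sg_j$ by $\lambda_j^{-2}\sg_j$. For large $j$ the instanton is then normalised, with $|\Fo|_\infty=1$. We drop the index and consider
$$
T=K\circ\Fo:L^2(\E)\to L^2(\E\otimes\Lambda^2).
$$
By Lemma~\ref{le:hs} and Eq.~\eqref{energy}, $\|T\|_\HS^2\leq C\Delta(v_j)/\rho_j$.

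We claim that the operator norm of $T$ is bounded below. Since $\End(\E)$ acts isometrically on $L^2(\E)$, there is a section $\eta$ with $\|\eta\|=1$ and $\|\Fo\eta\|\geq\frac12$. By Lemma~\ref{le:bern}, the kernel of $T$ has bounded covariant derivative. So the kernel of $T-TK_\ep$ has norm at most $C\ep$, and it is supported where $\mathrm{dist}(x,y)\leq2$. Lemma~\ref{le:hs} and Eq.~\eqref{hs} give
$$
c/2\leq\|TL_\eta\|_\HS\leq\|TK_\ep L_\eta\|_\HS+C\ep\leq C\ep^{-2}\|T\|+C\ep .
$$
Fixing $\ep$ small, we obtain $\|T\|^2\geq c_1$ with $c_1>0$ universal.

It follows that $T^*T$ has at most $C_0\Delta(v_j)/\rho_j$ eigenvalues above $c_1/2$, and that the largest is at least $c_1$. Its spectrum therefore has a gap in $[c_1/2,c_1]$ whose length is bounded below independently of $j$. Let $\Pi_j$ be the spectral projection above this gap. Along a subsequence, its rank is a constant $n$ with $1\leq n\leq C_0\Delta(v)/\rho$.

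For $f\in C^\infty(M)$, let $R_f$ be right multiplication by $f$. It commutes with $\Fo$. In the rescaled metric $|\D f|_\infty=O(\lambda_j)$, whence $\|[K,R_f]\|=O(\lambda_j)$. Since $R_f^*=R_{\bar f}$, we get $[T^*T,R_f]\to0$ in norm, and the spectral gap gives $[\Pi_j,R_f]\to0$. By Lemma~\ref{le:sob}, the maps $f\mapsto\Pi_jR_f\Pi_j$ subconverge to a unital $*$-antihomomorphism $\A\to\mathrm{M}_n(\CC)$. Transposing, and decreasing $n$ if necessary, we obtain an irreducible representation of $\A$ on $\CC^n$.

The invariant functions are central, so they act by evaluation on some orbit. Let $m$ be the order of its stabiliser, and let $r,s$ be a basis of the index $m$ sublattice of $\ZZ^2$ which annihilates the stabiliser. Choose functions of weights $r$ and $s$ with modulus $1$ on the orbit. They act by unitaries whose commutator is $\ee^{\pm2\pi\ii m\theta}$. Taking determinants gives $nm\theta\in\ZZ$.
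\endproof

\begin{defn}
The parameter $\theta$ is \emph{non-resonant} for $v$ if $nm\theta\notin\ZZ$ for all $n$ and $m$ as in Proposition~\ref{pr:curv}.
\end{defn}

This is an open condition on $(\theta,v)$, and it holds whenever $\theta$ is irrational.

\subsection{Fixing the gauge}
We choose a gauge by embedding the bundle into a free module, using sections of low energy.

\begin{thm}\label{th:cpt}
Let $\theta_j\to\theta$, $v_j\to v$ and $\sg_j\to\sg$, with $\theta$ non-resonant for $v$. Any sequence of instantons in $\mM_{\theta_j}(v_j)$ has a subsequence represented by matrices $(\pp_j,a_j)$ of a fixed size which converge in $C^\infty$ to an instanton in $\mM_\theta(v)$. In particular, $\mM_\theta(v)$ is compact.
\end{thm}

\proof
By Proposition~\ref{pr:curv}, a single rescaling normalises the whole sequence. By Lemma~\ref{le:bern}, all covariant derivatives of the kernel of $K$ are then bounded. All constants below are independent of $j$.

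Let $\Pi$ be the spectral projection of $\n^*\n$ on $L^2(\E)$ for an interval $[0,\Lambda]$. Lemma~\ref{le:hs} gives $\|\n KL_\eta\|_\HS\leq C\|\eta\|$, and so $\|(1-\Pi)KL_\eta\|_\HS\leq C\Lambda^{-1/2}\|\eta\|$. In view of \eqref{hs}, we can fix $\Lambda$ so that
\begin{equation}\label{frame}
\|\Pi KL_\eta\|_\HS\geq\tfrac12c\|\eta\|\qquad\text{for all}~~\eta\in\E .
\end{equation}
Integration along geodesics gives $\|K_\ep^*\xi-\xi\|\leq C\ep\|\n\xi\|$. For a fixed small $\ep$ we thus have $\|K_\ep^*\xi\|\geq\frac12\|\xi\|$ on the range of $\Pi$. The rank $n$ of $\Pi$ is therefore at most $4\|K_\ep\|^2_\HS$. This is bounded by Lemma~\ref{le:hs}, so we may take $n$ to be constant.

Let $\xi_1,\ldots,\xi_n$ be an orthonormal basis of the range of $\Pi$, and put $\zeta_i=K^*\xi_i$. The square of the left-hand side of \eqref{frame} is $\sum_i\|\la\eta,\zeta_i\ra\|^2$. Thus the endomorphism $\sum_i\zeta_i\la\zeta_i,\cdot\,\ra$ is bounded below by $c^2/4$.

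All covariant derivatives of the $\zeta_i$ are bounded in $L^2$. By the Leibniz rule, the homogeneous components of $\la\zeta_i,\zeta_l\ra$ and $\la\zeta_i,\n\zeta_l\ra$ have all their derivatives bounded in $L^1(M)$, uniformly in the weight. The classical Sobolev embedding, together with differentiation along the orbits, shows that these inner products are bounded in $C^\infty$.

The Gram matrix $G=(\la\zeta_i,\zeta_l\ra)$ now has spectrum in $\{0\}\cup[c^2/4,C]$. Define $G^{-1/2}$ by holomorphic functional calculus, with the value $0$ at $0$. It too is bounded in $C^\infty$. The sections $\zeta'=\zeta G^{-1/2}$ satisfy $\sum_i\zeta'_i\la\zeta'_i,\cdot\,\ra=1$. Hence $\xi\mapsto(\la\zeta_i',\xi\ra)_i$ identifies $(\E,\n)$ with the pair given by
$$
\pp=(\la\zeta_i',\zeta_l'\ra),\qquad a=(\la\zeta_i',\n\zeta_l'\ra)\,\pp .
$$
These matrices are bounded in every Sobolev norm, so they subconverge. By Lemma~\ref{le:sob}, the limit is an instanton with Chern character $v$.
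\endproof

\section{The Polynomial Invariants}\label{se:inv}

Compactness allows us to integrate over the moduli space without proving that it is smooth. From now on we assume that $b^+(M)>1$ and that $\theta$ is non-resonant for $v$.

\subsection{Construction of the invariants}
A connection is \emph{irreducible} if its only parallel endomorphisms are scalars. Fix $s\geq20$. Let $\cB^*$ be the space of irreducible $H^s$-connections, on bundles with Chern character $v$, modulo unitary isomorphisms of class $H^{s+1}$. It is a Hilbert manifold whose charts are the Coulomb slices; the proof in \cite[\S4.2]{dk} needs only the estimates of \S\ref{se:gauge} (\emph{cf}.\ \cite[\S5]{blvs}).

\begin{defn}
The class $v$ is \emph{admissible} if it is not a sum $v'+v''$ of Chern characters of non-zero bundles with $v_1'/\rho'=v_1/\rho$. A metric is \emph{regular} for $v$ if every instanton in $\mM_\theta(v)$ is irreducible.
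\end{defn}

\begin{lem}\label{le:gen}
If $v$ is admissible, regular metrics exist and any two are joined by a path of regular metrics.
\end{lem}

\proof
The parallel endomorphisms form a finite-dimensional $C^*$-algebra, so a reducible instanton has a proper parallel summand. If this has Chern character $v'$, the non-zero class $\xi=v_1'-\rho'v_1/\rho$ is represented by a closed anti-self-dual form, a multiple of the trace of $\Fo$ over the summand. There are only countably many bundles up to isomorphism, hence only countably many such classes.

Under a variation $m:\Lambda^-\to\Lambda^+$ of the conformal structure, the self-dual part of the class $\xi$ varies by the projection of $m(\xi)$ to the space $H^+$ of self-dual harmonic forms \cite[\S4.3]{dk}. For non-zero $h\in H^+$, the variation $m=h\otimes\xi$ is invariant, and $(m(\xi),h)=\int|h|^2|\xi|^2>0$ by unique continuation. So each $\xi$ imposes a condition of codimension $b^+\geq2$ on invariant metrics. Generic points and generic paths avoid all of these conditions.
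\endproof

Since $\tr\Fo$ is exact, $\fs(\n):=(\Fo)^+$ is orthogonal to $\ii H^+\cdot1$. We regard $\fs$ as a section of the Hilbert bundle over $\cB^*$ whose fibre is the orthogonal complement of $\ii H^+\cdot1$ in the skew-adjoint self-dual forms of class $H^{s-1}$. It is a Fredholm section. For a regular metric its zero set is $\mM_\theta(v)$, by elliptic regularity.

The metric determines an invariant almost complex structure for which the oriented orbits are complex curves. With the usual identifications, $\D_\n^*+\D_\n^+$ differs from the complex-linear operator $\bar\partial_\n^*+\bar\partial_\n$ by a term of order zero, and this orients its determinant line. The same rule with trivial coefficients orients $H^1\oplus H^0\oplus H^+$. An orientation of $H^1(M,\RR)$ thus orients $H^0\oplus H^+$, and with it the determinant line of $\fs$.

An oriented Fredholm section with compact zero set has a homological Euler class. This class is invariant under homotopies with compact zero set, and is the fundamental class of the zero set when the section is transverse \cite[\S2]{bru}. We denote it by $[\mM_\theta(v)]\in H_*(\cB^*)$.

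We pair it with two kinds of closed forms. First, a closed invariant three-form $\gamma$ defines the closed one-form $a\mapsto\frac{\ii}{2\pi}\int_M\tr(a)\wedge\gamma$ on $\cB^*$. Let $\nu$ be the product of these forms over the basis of $H^3$ dual to an oriented basis of $H^1(M,\ZZ)$.

Secondly, the orthogonal complements of the gauge orbits define a connection on the space of irreducible connections over $\cB^*$. As in \cite[\S5.2]{dk}, it gives a universal curvature $\FF=\Fo+\FF^{1,1}+\FF^{0,2}$ on $M\times\cB^*$. Here $\FF^{1,1}$ evaluates horizontal vectors at points of $M$. The term $\FF^{0,2}$ is expressed by the Green operator of $\D_\n^*\D_\n$ and is normalised by $\int_M\tr\FF^{0,2}=0$. For a closed invariant two-form $\alpha$, put
$$
\mu(\alpha):=\frac1{8\pi^2}\int_M\tr(\FF\wedge\FF)\wedge\alpha\in\Omega^2(\cB^*).
$$
Locally on $\cB^*$, the form $\FF+\omega$ is a curvature up to a scalar two-form on $\cB^*$. That scalar form does not contribute to $\mu(\alpha)$, because $\int\tr\Fo\wedge\alpha=0$. So the Chern--Weil argument shows that $\mu(\alpha)$ is closed, and that its class depends only on $[\alpha]$ and not on the metric.

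\begin{defn}
For a regular metric, the \emph{Donaldson polynomial} of $M_\theta$ in the class $v$ is
$$
\DD_{\theta,v}(\alpha):=\big\la\,\nu\wedge\exp\mu(\alpha),\,[\mM_\theta(v)]\,\big\ra,\qquad\alpha\in H^2(M,\RR).
$$
\end{defn}

The orientation of $H^1$ enters twice, so the choice is immaterial. The factor $\nu$ replaces the classical device of fixing the determinant of the connection, which is not available over $M_\theta$.

\begin{thm}\label{th:inv}
Let $v$ be admissible and let $\theta$ be irrational or, more generally, non-resonant for $v$. Then $\DD_{\theta,v}$ is independent of the metric. It is natural under equivariant orientation-preserving diffeomorphisms.
\end{thm}

\proof
Join two regular metrics by a path as in Lemma~\ref{le:gen}. The union of the moduli spaces along the path is compact by Theorem~\ref{th:cpt}, so the Euler classes at the two ends agree. The classes of $\nu$ and $\mu(\alpha)$ do not depend on the metric. Naturality follows by pulling back the metric.
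\endproof

\subsection{Variation of the deformation parameter}
The gauge group changes with $\theta$, so a change of parameter is not a homotopy of sections of one bundle. We therefore compare the moduli spaces chart by chart.

\begin{prop}\label{pr:cont}
Let $\theta_j\to\theta$ and $v_j\to v$. Suppose that, in a fixed neighbourhood of $v$, no class other than $v_j$ is the Chern character of a bundle over $M_{\theta_j}$. Then a metric which is regular for $v$ is regular for $v_j$ when $j$ is large, and $\DD_{\theta_j,v_j}(\alpha)\to\DD_{\theta,v}(\alpha)$ for all $\alpha$.
\end{prop}

\proof
We first describe the invariant at $\theta$ by finitely many data. Cover $\mM_\theta(v)$ by small slices centred at instantons $(\pp_i,a_i)$. On each slice choose a cut-off function $\beta_i$ of the $H^s$-distance from the centre, so that $\sum\beta_i>0$ on $\mM_\theta(v)$. Finitely many sections $\beta_i\phi$, with $\phi$ a smooth form that is constant on the slice, span the cokernel of the derivative of $\fs$ at every instanton. Add to $\fs$ a small generic linear combination of them. The new zero set $Z$ is compact and transverse, lies in $\{\sum\beta_i>0\}$, and represents $[\mM_\theta(v)]$.

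Now deform each $\pp_i$ by Lemma~\ref{le:sob}(iii). For large $j$ the resulting bundles have Chern character $v_j$. Compress $a_i$ and $\phi$ by the new projections, and remove from $\phi$ its component along $\ii H^+\cdot1$. We compare the two sets of data by means of three observations.

(a) Let $u_j$ be unitary isomorphisms between connections over $M_{\theta_j}$. In the notation of \S\ref{se:gauge} they satisfy $\D u_j=u_jb_j-b_j'u_j$ and $|u_j|_\infty\leq1$. Suppose that $b_j$ and $b_j'$ are bounded in $H^s$. Differentiating the equation bounds $s-5$ derivatives of $u_j$ in the operator norm, and Lemma~\ref{le:sob}(ii) then bounds $u_j$ in $H^{s+1}$. If the connections converge, a subsequence of $u_j$ converges in $H^s$. By the equation it converges in $H^{s+1}$, to an isomorphism of the limits.

(b) The linearised operators satisfy uniform elliptic estimates and converge strongly. If the limit is injective, they are uniformly bounded below for large $j$, since otherwise Rellich's lemma would give a non-zero vector in its kernel. We may apply this to an elliptic operator and its adjoint, made invertible by a modification of finite rank. It follows that indices are eventually constant, and that inverses are uniformly bounded and converge strongly. In particular, irreducibility persists and Green operators converge.

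By Lemma~\ref{le:sob}, the non-linear terms have uniformly bounded derivatives and converge together with them. The contraction arguments in the inverse function theorem therefore run on balls of a fixed size, and their fixed points converge. Together with (a), this shows that the deformed slices are charts for large $j$, provided the original ones were small enough, and that the transition maps converge. So the perturbed sections are defined, with zero sets $Z_j$. Near each point of $Z$, the set $Z_j$ is transverse and has a parametrisation which converges in $C^1$ to one of $Z$. Applying the statement on inverses along the homotopy to $\bar\partial_\n^*+\bar\partial_\n$ shows that these parametrisations respect orientations.

(c) A point of $Z_j$ is either an instanton or lies in the support of some $\beta_i$. In the first case Theorem~\ref{th:cpt} applies. In the second, the point solves an elliptic equation in Coulomb gauge whose other terms are bounded in $H^s$, by (a), and so it is bounded in $H^{s+1}$. Hence every sequence of points of $Z_j$ subconverges to a point of $Z$.

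By (b) and Theorem~\ref{th:cpt}, the metric is regular for $v_j$ when $j$ is large. By (c), finitely many of the parametrisations in (b) cover $Z_j$, and $Z_j$ represents $[\mM_{\theta_j}(v_j)]$. In these parametrisations the forms $\nu$ and $\mu(\alpha)$ converge uniformly, as does the partition of unity $\beta_i/\sum_l\beta_l$. So the integrals converge.
\endproof

\section{Line Bundles on Hilbert Schemes}\label{se:hilb}

This section contains the algebraic calculation behind the formula \eqref{intro}. Let $\Sigma$ be a compact Riemann surface of genus $g\geq1$, let $\hat E=\CC/(\ZZ+\tau\ZZ)$, and let $Y^{[k]}$ be the Hilbert scheme of $k$ points on $Y=\Sigma\times\hat E$.

We use four classes in $H^2(Y^{[k]})$. The classes $\sfs$ and $\se$ are the symmetrisations of the point classes of $\Sigma$ and $\hat E$. The class $\delta$ is $-c_1(\cO^{[k]})$, where $\cO^{[k]}$ is the tautological bundle. Finally, $\Theta$ is pulled back from the theta bundle on the Jacobian of $\Sigma$; we use the same letter for its pull-back to any product of symmetric powers of $\Sigma$. On $\Sigma^k$ we write $\sigma_i$ for the point classes and $\sd_{ij}$ for the diagonals. Given $0<2m<A$, we define the tent function
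$$
w(y):=\max(m-|y|,0),\qquad y\in\RR/A\ZZ,
$$
where $|y|$ is the distance from $0$.

\subsection{A degeneration of theta functions}
Let $A$ and $m$ be coprime integers with $0<2m<A$ and $m$ odd, and let $l\geq2$. Let $\fB$ be a power of a fixed line bundle of degree one on $\Sigma$, and put $B=m\deg\fB$. Let $\fL$ be the line bundle of degree $A$ on $\hat E$ whose sections have the basis
$$
\vartheta_y(u)=\sum_{n\equiv y\ (A)}\exp(\pi\ii\tau n^2/A+2\pi\ii nu),\qquad y\in\ZZ/A .
$$
On $Y^{[k]}$, let $L$ be the symmetrisation of $\fB^m\boxtimes\fL$, tensored with $(\det\cO^{[k]})^m\otimes\Theta^l$. Then
\begin{equation}\label{class}
c_1(L)=A\se-m\delta+B\sfs+l\Theta .
\end{equation}
Outside codimension two, $Y^{[k]}$ is the quotient by the symmetric group of the blow-up of $Y^k$ along its pairwise diagonals. There $\det\cO^{[k]}$ pulls back to the ideal of the exceptional divisor, twisted by the sign character. Hence $H^0(L)$ consists of the sections
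\begin{equation}\label{exp}
\sum_{y\in(\ZZ/A)^k}c_y(z_1,\ldots,z_k)\,\vartheta_{y_1}(u_1)\cdots\vartheta_{y_k}(u_k),\qquad c_y\in H^0\big(\Sigma^k,(\fB^m)^{\boxtimes k}\otimes\Theta^l\big),
\end{equation}
which transform by $\sgn^m$ and vanish to order $m$ along each pairwise diagonal of $Y^k$.

Let $I(y)$ be the interval of $m$ consecutive residues centred at $y$, so that $I(y)\cap I(y')$ has $w(y-y')$ elements. Let $\bk=(k_y)_{y\in\ZZ/A}$ be non-negative integers with sum $k$, and put $n_b=\sum_{y\in I(b)}k_y$. Addition of divisors gives a map of products of symmetric powers,
$$
\iota:S_\bk:=\prod_y\Sigma^{(k_y)}\to\prod_b\Sigma^{(n_b)},\qquad(D_y)_y\mapsto\Big(\sum_{y\in I(b)}D_y\Big)_b .
$$
We define $\cN_\bk:=\iota^*\big(\boxtimes_b\det\fB^{[n_b]}\big)\otimes\Theta^l$. If $(y_1,\ldots,y_k)$ takes each value $y$ exactly $k_y$ times, then $\cN_\bk$ pulls back to the bundle on $\Sigma^k$ given by
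\begin{equation}\label{Nk}
(\fB^m)^{\boxtimes k}\otimes\Theta^l\otimes\cO\Big(-\sum_{i<j}w(y_i-y_j)\,\sd_{ij}\Big),
\end{equation}
with the action of the covering group twisted by $\sgn^m$.

\begin{prop}\label{pr:count}
If $B$ is large in terms of $\Sigma,k,A,m,l$, and $\tau$ lies outside a countable set, then
$$
h^0(Y^{[k]},L)=\sum_\bk\chi(S_\bk,\cN_\bk).
$$
\end{prop}

\proof
Let $\cT$ be the space of families $(c_y)$ which transform by $\sgn^m$ and in which $c_y$ vanishes to order $w(y_i-y_j)$ along $\sd_{ij}$. By \eqref{Nk}, $\cT=\bigoplus_\bk H^0(\cN_\bk)$, and the higher cohomology of $\cN_\bk$ vanishes for large $B$. We show that $H^0(L)$, viewed through \eqref{exp} as a subspace of a fixed vector space, converges to $\cT$ as $\mathrm{Im}\,\tau\to\infty$. This suffices, because $H^0(L)$ is defined by linear equations holomorphic in $\tau$.

First we show that every limit of sections lies in $\cT$. Fix $r<m$, an integer $h$ and residues $y_3,\ldots,y_k$. For $d\equiv h$ modulo $2$, let $\gamma(d)$ be the $r$th Taylor coefficient of $c_y$ in $z_1-z_2$ along $\sd_{12}$, where $y_1=(h+d)/2$ and $y_2=(h-d)/2$. It is periodic in $d$, and the symmetry gives $\gamma(-d)=(-1)^{m-r}\gamma(d)$. Taking Fourier coefficients in the vanishing condition gives
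$$
\sum_dP(d)\exp(\pi\ii\tau d^2/2A)\,\gamma(d)=0
$$
for every polynomial $P$ of degree less than $m-r$. With $P=1$ we see that $\gamma(0)\to0$ when $h$ is even.

Let $0<d_0<m-r$ have the parity of $h$. Take $P$ with simple zeros at the $d_0-1$ integers of that parity with $|d|<d_0$, and multiply it by $d$ if necessary to give it parity $(-1)^{m-r}$. Its degree is at most $d_0$. The dominant terms of the sum are then those with $d=\pm d_0$, and they are equal, so $\gamma(d_0)\to0$. Thus the limit of $c_y$ vanishes to order $m-|y_1-y_2|$, as required.

Conversely, we construct sections whose limits span $\cT$. For $b\in\ZZ/A$ put
$$
\phi_b(u)=\sum_{n\equiv b\ (A)}\exp\big(\pi\ii\tau n^2/mA+2\pi\ii nu/m\big).
$$
Expand the determinant $\det[\phi_{b_j}(u+s)]$, with $0\leq s,j<m$, as a sum over integers $n_j\equiv b_j$. Only tuples which are distinct modulo $m$ contribute, and their mean is an integer because $m$ is odd. One finds a linear combination of the $\vartheta_y$, in which the coefficient of $\vartheta_y$ is
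$$
\sum\det\big[\ee^{2\pi\ii n_js/m}\big]\exp\Big(\frac{\pi\ii\tau}{mA}\sum_j(n_j-y)^2\Big),
$$
summed over the tuples with mean $y$. The quantity $\sum(n_j-y)^2$ is least exactly when the $n_j$ are consecutive. So, after division by a factor independent of $y$ and of the $b_j$, this coefficient tends to $\pm1$ if $\{b_j\}=I(y)$ and to $0$ otherwise.

Now fix $\bk$, and choose sections $f_{b,j}$ of $\fB$ for $1\leq j\leq n_b$. Form the determinant
$$
\det\big[f_{b,j}(z_i)\,\phi_b(u_i+s)\big]
$$
of size $mk$, with rows indexed by $(i,s)$ and columns by $(b,j)$. It transforms by $\sgn^m$. It vanishes to order $m$ on each pairwise diagonal, where $m$ pairs of rows coincide. Its product with a section of $\Theta^l$ therefore lies in $H^0(L)$. Take its Laplace expansion in blocks of $m$ rows. After normalisation, the coefficient $c_y$ tends to
\begin{equation}\label{lim}
\pm\prod_b\det\big[f_{b,j}(z_i)\big]_{i:\,b\in I(y_i)}
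\end{equation}
if each $b$ lies in exactly $n_b$ of the intervals $I(y_i)$, and to $0$ otherwise.

The circulant matrix taking $(k_y)$ to $(n_b)$ has eigenvalues $m$ and $\sin(\pi jm/A)/\sin(\pi j/A)$ for $0<j<A$. It is invertible, since $A$ and $m$ are coprime. This has two consequences. First, the limit \eqref{lim} involves only the summand of $\cT$ indexed by $\bk$. Secondly, $\iota$ is a closed embedding, because the multiplicities of the $D_y$ at any point, and their power sums in a local coordinate, can be recovered linearly from those of the image.

The products \eqref{lim} span the restriction to $S_\bk$ of $H^0(\boxtimes_b\det\fB^{[n_b]})=\bigotimes_b\wedge^{n_b}H^0(\fB)$. The bundle $\Theta^l$ is generated by sections from the Jacobian. By Serre's vanishing theorem, for large $B$ the products of these two kinds of sections span $H^0(\cN_\bk)$.
\endproof

\subsection{The leading term}
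As $A,m,B,l$ grow in proportion, the sum in Proposition~\ref{pr:count} becomes a Riemann sum for the integral
\begin{equation}\label{Ik}
J_k(A,m,B,l):=\frac1{k!}\int_{(\RR/A\ZZ)^k}\D y\int_{\Sigma^k}\exp\Big(B\sum_i\sigma_i+l\Theta-\sum_{i<j}w(y_i-y_j)\,\sd_{ij}\Big).
\end{equation}
This is defined for all real parameters with $0<2m<A$. We need its value in one case.

\begin{prop}\label{pr:int}
Let $l=-m^2/A$, and define $Q$ by $AB=Q/2+(g-1)mA+km^2$. Then $J_k(A,m,B,l)$ is the coefficient of $z^{2k}$ in $\ee^{z^2Q/2}\,Z_{m/A}(zA)^{2g-2}$.
\end{prop}

\proof
On $\Sigma^k$ one has $\Theta=(g+k-1)\sum\sigma_i-\sum_{i<j}\sd_{ij}$ \cite[Ch.~VIII]{acgh}. The exponent in \eqref{Ik} is therefore $B'\sum\sigma_i-\sum w^\circ(y_i-y_j)\sd_{ij}$, where
$$
w^\circ=w-m^2/A,\qquad AB'=Q/2+(g-1)(mA-m^2).
$$
The function $w^\circ$ has mean zero. Let $W$ be convolution by $w^\circ$ on $\RR/A\ZZ$. Since $w$ is the convolution square of the indicator function of an interval of length $m$, the eigenvalues of $W$ are $0$ and $\big(A\sin(\pi nm/A)/\pi n\big)^2$ for $n\neq0$. Its trace is $Aw^\circ(0)=mA-m^2$.

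Expand the exponential, and represent each monomial by a graph on $k$ vertices with an edge for each factor $\sd_{ij}$. For the integral over $\Sigma^k$ to be non-zero, each connected component must have at most as many edges as vertices. If a vertex has valency one, the integral over its variable $y_i$ vanishes. So only isolated vertices and cycles remain.

An isolated vertex contributes $AB'=Q/2+(g-1)\Tr W$. A cycle of length $r\geq2$ has $2r$ automorphisms, and it contributes $(-1)^r(2-2g)\Tr W^r$ because $\int\sd_{12}\sd_{23}\cdots\sd_{r1}=2-2g$. By the exponential formula, $J_k$ is the coefficient of $z^{2k}$ in
$$
\exp\Big(\frac{z^2Q}2+(g-1)\sum_{r\geq1}\frac{(-1)^{r-1}}rz^{2r}\Tr W^r\Big)=\ee^{z^2Q/2}\det(1+z^2W)^{g-1}.
$$
Finally, $\det(1+z^2W)=Z_{m/A}(zA)^2$.
\endproof

\section{The Invariants of $\Sigma\times\TT^2_\theta$}\label{se:prod}

We now take $M=\Sigma\times\TT^2$, with the torus acting on the second factor, so that $b^+=2g+1$. We first solve the classical problem to which a rational parameter reduces, and then pass to the limit. We write $[\,\cdot\,]_n$ for the part of a power series that is homogeneous of degree $n$, taken to be zero for $n<0$.

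\subsection{Stable bundles on a product}\label{se:stable}
Let $X=\Sigma\times E$, with $E$ a very general elliptic curve. Let $\sigma,e\in H^2(X)$ be the point classes of the two factors, and let $\pi$ be the projection to $\Sigma$. We consider bundles $V$ of rank $R\geq3$ and discriminant $2k\geq0$, with $c_1(V)\in de+\ZZ\sigma$ and $d$ coprime to $R$. Define $R'$ and $d'$ by
$$
Rd'-dR'=1,\qquad0<R'<R .
$$
Dualising $V$ replaces $R'$ by $R-R'$, so we may assume that $2R'<R$. After twisting by a line bundle on $\Sigma$, we may also assume that $c_1(V)=de-kR'\sigma$.

Give $X$ a product metric with K\"ahler class $ae+b\sigma$, where $b/a$ is large. Such a bundle is then semistable if and only if it is stable, and this happens if and only if its restriction $V_z$ to a general fibre of $\pi$ is stable. For these bundles $\Ext^2(V,V)=H^2(\cO_X)$ \cite{fr}, \cite[\S7.1]{bri}. By Donaldson's theorem \cite{don}, the instanton moduli space $\mM$ is therefore the moduli space of stable bundles. It is cut out transversely and has complex dimension $2k+g+1$. \emph{We assume that $\mM$ is compact}; in our application this follows from Theorem~\ref{th:cpt}.

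With $\VV$ a universal bundle, define
$$
\mu_0(\beta):=\int_X\big(c_1(\VV)^2/2R-\ch_2(\VV)\big)\,\beta\in H^2(\mM).
$$
This depends only on $\End\VV$. When $\beta$ is the K\"ahler class and the determinant is fixed, $\mu_0(\beta)$ is a positive multiple of the class of the $L^2$ K\"ahler metric \cite[Ch.~VII]{kob}, \cite[\S6.5]{dk}. On the whole of $\mM$, that multiple of the K\"ahler class is $\mu_0(\beta)$ plus the pull-back of a flat K\"ahler class under the determinant map to $\Pic(X)$.

Let $\hat E\simeq E$ be the moduli space of stable bundles $\cP_x$ of rank $R'$ and degree $d'$ on $E$. A universal bundle $\cP$ defines an equivalence $\Phi$ from the derived category of $\hat E$ to that of $E$, which takes simple sheaves to shifts of simple sheaves. We may choose $\cP$ so that $V_0=\Phi(\cO)$ is a stable bundle of rank $R$ and degree $d$. The same kernel defines an equivalence from $Y=\Sigma\times\hat E$ to $X$ \cite[\S\S3, 5]{bri}. We put
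$$
N:=\big\{V\in\mM~|~\det V_z\simeq\det V_0,~~\det\mathbf{R}\pi_*\mathcal{H}om(V,\cP_0)\simeq\cO_\Sigma\big\}.
$$
Since $\chi(V_z,\cP_0)=1$, twisting by $\Pic^0(X)$ acts on these two determinants through an isogeny of degree $R^2$. So $N$ is a compact complex manifold of dimension $2k$, and
\begin{equation}\label{cover}
\Pic^0(X)\times N\to\mM
\end{equation}
is a covering of degree $R^2$. The birational part of the next lemma is Bridgeland's theorem \cite{bri}. For the statement on codimension compare \cite{bh}; we include a proof for our setting.

\begin{lem}\label{le:bir}
The map $Z\mapsto\Phi(I_Z)$ identifies an open set $\mathcal{U}\subset Y^{[k]}$ with an open subset of $N$, and both complements have codimension at least two.
\end{lem}

\proof
Let $\mathcal U$ consist of the subschemes which meet each fibre of $Y\to\Sigma$ in length at most two. Its complement has codimension at least two. If $D$ is an effective divisor of degree at most two on $\hat E$, then $\Phi(\cO(-D))$ is a shift of a sheaf and has rank at least $R-2R'>0$. It is therefore a sheaf, and $V_0\to\Phi(\cO_D)$ is surjective.

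For $Z\in\mathcal U$ it follows that $\Phi(I_Z)$ is the kernel of a surjection from $V_0$, pulled back to $X$, onto the pure one-dimensional sheaf $\Phi(\cO_Z)$. So it is locally free, and it lies in $N$. The resulting map $\mathcal U\to N$ is injective because $\Phi$ is an equivalence. It is an open embedding because the dimensions agree.

Call $V\in N$ \emph{bad} if the maximal destabilising subbundle $S$ of some $V_z$ has slope greater than $d'/R'$. Write the rank and degree of $S$ as $i(R',d')-j(R,d)$. Then $j=\chi(\cP_x,S)>0$ and $iR'>jR$, whence $i\geq3$.

The restriction map $H^1(\End V)\to H^1(\End V_z)$ is surjective. Indeed, it is so on the scalar part, and by Serre duality the obstruction on the trace-free part is a space of twisted trace-free endomorphisms, which vanish on the general fibre. In a family of bundles on a curve with surjective Kodaira--Spencer map, the locus with maximal destabilising subbundle of a given type has codimension at least $-\chi(S,V_z/S)$ \cite[Ch.~15]{lp}. Here this number is $i$. Letting $z$ vary and using \eqref{cover}, we see that the bad locus has codimension at least two in $N$.

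Suppose that $V$ is not bad. The groups $\Hom(\Phi^{-1}V,\cO_{(z,x)}[n])=\Ext^n(V_z,\cP_x)$ vanish unless $n=0,1$. For $n=1$ they are dual to $\Hom(\cP_x,V_z)$, and so they vanish for all but finitely many $(z,x)$. Hence $\Phi^{-1}V$ is a sheaf of projective dimension at most one, and is a line bundle off a finite set. It is therefore an ideal sheaf $I_Z$ tensored with a line bundle, which is trivial by the definition of $N$. Thus every point of $N$ outside $\mathcal U$ is bad or comes from $Y^{[k]}\setminus\mathcal U$.
\endproof

By this lemma $N$ and $Y^{[k]}$ have the same line bundles, the same spaces of sections and the same second cohomology. In particular, the canonical class of $N$ is $(2g-2)\sfs$.

\begin{lem}\label{le:mu}
In $H^2(N)$ we have
$$
\mu_0(\sigma)=\frac1R\,\sfs,\qquad\mu_0(e)=R\se-R'\delta+R'(g-1)\sfs+\frac{R'^2}R(k\sfs-\Theta).
$$
\end{lem}

\proof
We work over $\mathcal U$. Let $\cZ\subset Y\times\mathcal U$ be the universal subscheme, let $\cD$ be the class of the corresponding divisor on $\Sigma\times\mathcal U$, and let $\hat e$ be the point class of $\hat E$. We have $\ch\VV=\ch V_0-\int_{\hat E}\ch(\cO_\cZ)\ch(\cP)$. Modulo terms of odd degree on $E$, which do not contribute, $c_1(\cP)=d'e+R\hat e$. Hence
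$$
c_1(\VV)=de-R'\cD,\qquad-\ch_2(\VV)=d'e\,\cD+\int_{\hat E}\big(R'\ch_3(\cO_\cZ)+R\hat e\,[\cZ]\big).
$$
The class $\cD$ restricts to $\sfs$ at a point of $\Sigma$, which gives $\mu_0(\sigma)=(d'-dR'/R)\sfs$. The second formula follows from two identities. One is $\int_\Sigma\cD^2=2k\sfs-2\Theta$ \cite[Ch.~VIII]{acgh}. The other is $\int_Y\ch_3(\cO_\cZ)=-\delta+(g-1)\sfs$, which is the Grothendieck--Riemann--Roch formula for $c_1(\cO^{[k]})$.
\endproof

\begin{prop}\label{pr:class}
For $\beta=ae+b\sigma$, with arbitrary $a$ and $b$,
$$
\int_N\exp\mu_0(\beta)=\Big[\ee^{Q(\beta)/2}\,Z_{R'/R}(Ra)^{2g-2}\Big]_{2k}.
$$
\end{prop}

\proof
The classes $\mu_0(e+b\sigma)$ are nef for all large $b$, being represented by the trace-free part of the $L^2$-metric. So $\sfs$ is nef. On $\mathcal U$ the determinant map is, up to translation, $-R'$ times the Abel--Jacobi map. Hence the flat K\"ahler class of $\Pic(X)$ pulls back to a positive multiple of $\Theta$ on $N$. It follows that $\Theta$ is nef, and that $\mu_0(e+b\sigma)+l_0\Theta$ is ample for suitable $b$ and $l_0$.

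Consider a bundle $L$ as in \eqref{class}, with $m/A$ close to $R'/R$ and with $l$ and then $B$ large. By Lemma~\ref{le:mu} and the openness of the ample cone, $L\otimes K_N^{-1}$ is ample. Kodaira's vanishing theorem, Lemma~\ref{le:bir} and Proposition~\ref{pr:count} give
\begin{equation}\label{verl}
\chi(N,L)=\sum_\bk\chi(S_\bk,\cN_\bk).
\end{equation}
By the Riemann--Roch theorem both sides are polynomials in $B$ and $l$, so the identity holds for all values of these two parameters.

Now let $(A,m,B,l)=n(A_0,m_0,B_0,l_1)+o(n)$ with $m_0/A_0=R'/R$, keeping $m$ odd and coprime to $A$. Divide \eqref{verl} by $n^{2k}$. Each term on the right is $O(n^k)$, and only $O(n^{k-1})$ terms have some $k_y>1$. The others are given by \eqref{Nk} and form a Riemann sum. In the limit,
$$
\int_N\exp(A_0\se-m_0\delta+B_0\sfs+l_1\Theta)=J_k(A_0,m_0,B_0,l_1).
$$
By Lemma~\ref{le:mu}, for $a>0$ the class $\mu_0(\beta)$ has parameters
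$$
A_0=Ra,\quad m_0=R'a,\quad l_1=-m_0^2/A_0,\quad A_0B_0=ab+(g-1)m_0A_0+km_0^2 .
$$
Since $Q(\beta)=2ab$, Proposition~\ref{pr:int} gives the result for $a>0$. Both sides are polynomials in $a$ and $b$, so it holds in general.
\endproof

\subsection{Rational values of the parameter}
It is well known that a rational deformation is a bundle of matrix algebras (\emph{cf}.\ \cite{cacic}). We need to keep track of the normalisations. With $e$ the point class of $\TT^2$, define the lattices
$$
\Lambda_\theta:=\ZZ\cdot1+\ZZ\cdot(\theta+\varepsilon e),\qquad
\Gamma_\theta:=\big(H^{\mathrm{ev}}(\Sigma,\ZZ)\otimes\Lambda_\theta\big)\oplus\big(H^1(\Sigma,\ZZ)\otimes H^1(\TT^2,\ZZ)\big).
$$
Here $\varepsilon=\pm1$ is a sign fixed by orientation conventions, and its value plays no role. We call $v\in\Gamma_\theta$ \emph{primitive} if $\rho>0$ and the restriction of $v$ to $\TT^2$ is part of a basis of $\Lambda_\theta$. If $\rho'$ is the degree zero part of the other basis vector, we put
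$$
\theta':=\rho'/\rho .
$$
This is defined up to sign and the addition of integers, neither of which changes $Z_{\theta'}$. For irrational $\theta$, the condition is simply that $\ZZ\rho+\ZZ\rho'=\ZZ+\theta\ZZ$.

\begin{lem}\label{le:rat}
Let $\theta=p/q$ in lowest terms, and let $\varpi:M\to X=\Sigma\times E$ be the quotient by the $q$-torsion subgroup of $\TT^2$. Bundles $\E$ with connection over $M_\theta$ correspond to bundles $V$ with connection over $X$, compatibly with gauge transformations and with $\Fo$. The map $\ch V\mapsto\ch\E$ extends to an isomorphism $H^{\mathrm{ev}}(X,\ZZ)\to\Gamma_\theta$ which preserves the discriminant and divides the rank by $q$.
\end{lem}

\proof
Let $u^r$ be the image of $U^r$ in an irreducible representation of $A_\theta$ on $\CC^q$. The $u^r$, with $r$ taken modulo $q$, form a basis of $\mathrm{M}_q(\CC)$. So $f\mapsto\sum f_r\otimes u^r$ identifies $\A$ with the matrix-valued functions which are equivariant under the $q$-torsion subgroup. The two generators of this group act by conjugation with unitaries whose commutator is $\ee^{\pm2\pi\ii\bar p/q}$, where $p\bar p\equiv1$ modulo $q$.

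Hence $\A$ is the algebra of sections of $\End V_q$, where $V_q$ is pulled back from a bundle on $E$ with constant central curvature. This bundle has rank $q$ and degree $p'$, with $pp'\equiv-\varepsilon$ modulo $q$. The correspondence is $\E=\Gamma^\infty(X,\Hom(V_q,V))$. The trace $\tr$ is the torus average of $q^{-1}\Tr$, so that
$$
\ch\E=q^{-1}\varpi^*\big(\ch V\cdot\exp(-c_1(V_q)/q)\big).
$$
On $H^1(E,\ZZ)$ the map $q^{-1}\varpi^*$ is an isomorphism onto $H^1(\TT^2,\ZZ)$. A class of rank $R$ and degree $d$ on $E$ goes to $R/q+(qd-Rp')e$, and these elements make up $\Lambda_\theta$. The discriminant is preserved because $\varpi$ has degree $q^2$.
\endproof

By Lemma~\ref{le:sob}(iii), it follows that for every real $\theta$ all Chern characters lie in $\Gamma_\theta$. A primitive class is therefore admissible: a proper summand with the same slope would restrict on $\TT^2$ to a proper fraction of a primitive vector.

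\begin{prop}\label{pr:rat}
Let $\theta=p/q$ be non-resonant for a primitive class $v$, with $q\rho\geq3$. Then, with $t=\int_{\TT^2}\alpha$,
\begin{equation}\label{main}
\DD_{\theta,v}(\alpha)=\rho^{2g}\Big[\ee^{Q(\alpha)/2}\,Z_{\theta'}(\rho t)^{2g-2}\Big]_{\Delta(v)} .
\end{equation}
\end{prop}

\proof
If $\Delta(v)<0$, the moduli space is empty by \eqref{energy}. Otherwise $\Delta(v)=2k$, and $v$ corresponds to a bundle $V$ on $X$ of rank $R=q\rho$ and coprime fibre degree $d$. Moreover $\theta'\equiv\pm R'/R$ modulo $\ZZ$.

Define $\beta\in H^2(X)$ by $\varpi^*\beta=q\alpha$, so that $Q(\beta)=Q(\alpha)$ and $R\int_E\beta=\rho t$. Let $\mu_X$ and $\nu_X$ be the forms of \S\ref{se:inv} for the undeformed manifold $X$. From the proof of Lemma~\ref{le:rat}, $\mu(\alpha)=\mu_X(\beta)$ and $\nu=q^{-2g}\nu_X$.

We next remove the components in $H^1(\Sigma)\otimes H^1(E)$. The invariant is unchanged on tensoring $V$ with a smooth line bundle. By Theorem~\ref{th:inv} it does not depend on the metric, so it is natural under the diffeomorphisms $(z,u)\mapsto(z,u+h(z))$ of $X$ defined by maps $h:\Sigma\to E$. These fix $\sigma$ and send $e$ to $e+\gamma_h+n_h\sigma$, where $\gamma_h$ is an arbitrary element of $H^1(\Sigma,\ZZ)\otimes H^1(E,\ZZ)$. Since $d$ and $R$ are coprime, we may assume that $c_1(V)\in de+\ZZ\sigma$.

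The diffeomorphisms with $\gamma_h$ divisible by $R$ then preserve $V$ up to a twist, so they preserve both sides of \eqref{main}. Their images of the plane spanned by $e$ and $\sigma$ are Zariski dense in $H^2(X,\RR)$. It thus suffices to take $\beta=ae+b\sigma$.

We are now in the setting of \S\ref{se:stable}. The space $\mM$ is compact by Theorem~\ref{th:cpt}, and all orientations are the complex ones. The difference $\mu_X(\beta)-\mu_0(\beta)$ is quadratic in the factors of $\nu_X$, so it is annihilated by $\nu_X$. Under the covering \eqref{cover}, $\mu_0(\beta)$ is pulled back from $N$, while $\nu_X$ has integral $R^{2g+2}$ over $\Pic^0(X)$. Therefore
$$
\DD_{\theta,v}(\alpha)=q^{-2g}R^{2g+2}R^{-2}\int_N\exp\mu_0(\beta),
$$
and Proposition~\ref{pr:class} completes the proof.
\endproof

\subsection{The Donaldson series}
We can now prove the main result of the paper.

\begin{thm}\label{th:main}
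Let $\Sigma$ have genus $g\geq1$ and let $\theta$ be irrational. Let $v\in\Gamma_\theta$ have rank $\rho>0$, and suppose that $\ZZ+\theta\ZZ=\rho\,(\ZZ+\theta'\ZZ)$ for some $\theta'$. Then the Donaldson polynomial of $\Sigma\times\TT^2_\theta$ in the class $v$ is
$$
\DD_{\theta,v}(\alpha)=\rho^{2g}\left[\ee^{Q(\alpha)/2}\prod_{n=1}^\infty\left(1+\frac{\rho^2t^2\sin^2(\pi n\theta')}{\pi^2n^2}\right)^{2g-2}\right]_{\Delta(v)},\qquad t=\int_{\TT^2}\alpha .
$$
\end{thm}

\proof
Choose rational numbers $\theta_j\to\theta$, and let $v_j\in\Gamma_{\theta_j}$ have the same integer coordinates as $v$. These classes are primitive and converge to $v$, and $\theta_j'\to\theta'$. Their discriminants are integers, so they are eventually equal to $\Delta(v)$. The denominators of the $\theta_j$ tend to infinity, so Proposition~\ref{pr:rat} applies for large $j$. The lattices $\Gamma_{\theta_j}$ are uniformly discrete, so Proposition~\ref{pr:cont} applies as well. The Taylor coefficients of $Z_{\theta'}$ are continuous in $\theta'$, and we may pass to the limit in \eqref{main}.
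\endproof

\begin{cor}
For $v$ as in Theorem~\ref{th:main} and for any invariant metric, $\mM_\theta(v)$ is non-empty if and only if $\Delta(v)\geq0$.
\end{cor}

\proof
The condition is necessary by \eqref{energy}. If it holds, then $\Delta(v)$ is even and $\DD_{\theta,v}(\alpha)>0$ whenever $Q(\alpha)>0$. A metric with empty moduli space would be regular and would give the value zero.
\endproof

\begin{rem}
Take $\rho=2+\theta$ and $\theta'=1/\rho$, and let $\theta\to0$. Since $Z_{1/2}(2t)=\cosh t$, the series in Theorem~\ref{th:main} tends to $4^g\,\ee^{Q/2}\cosh^{2g-2}t$. Up to the usual signs, this is the classical rank two series of $\Sigma\times\TT^2$ for odd fibre degree \cite{munoz}.
\end{rem}

\subsection{Instantons of rank one}
For $\rho=1$ we may take $\theta'=\theta$. Summing Theorem~\ref{th:main} over the classes $v_k=1-k(\varepsilon\theta+e)\sigma$, of discriminant $2k$, gives the series \eqref{intro}. For $0<\theta<1$, its term of charge one is
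$$
\DD_{\theta,v_1}(\alpha)=\tfrac12Q(\alpha)+(g-1)\,\theta(1-\theta)\,t^2 .
$$
When $g\geq2$ this already determines $\pm\theta$ modulo $\ZZ$.

The Donaldson series of a classical four-manifold of simple type is $\ee^{Q/2}$ times a finite sum of exponentials, whose exponents are the basic classes \cite{km}. Our last result shows that, for $g\geq2$ and irrational $\theta$, the series \eqref{intro} is not of this form, even if arbitrary real classes are allowed.

\begin{thm}
Let $n_0\geq1$ be an integer. Then $Z_\theta(t)^{n_0}$ is a finite sum $\sum a_j\ee^{\lambda_jt}$, with real $\lambda_j$, if and only if $\theta$ is rational.
\end{thm}

\proof
If $\theta$ has denominator $q$, grouping the factors by residue classes gives
$$
Z_\theta(t)=\prod_{j=1}^{q-1}\frac{\sin\big((\pi j+\ii t|\sin\pi j\theta|)/q\big)}{\sin(\pi j/q)},
$$
which has the required form.

Let $\theta$ be irrational, and suppose that $f(t)=Z_\theta(\pi t)^{n_0}$ is such a sum. It has zeros, so it has at least two terms. On a line $t=c+\ii y$ with $c$ large, $(\log f)''$ is therefore an absolutely convergent series $\sum_{u>0}b_u\ee^{-ut}$, and we fix $u$ with $b_u\neq0$. On the other hand,
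$$
(\log f)''(t)=-n_0\sum_{n\geq1}\sum_\pm(t\mp\ii x_n)^{-2},\qquad x_n:=\frac n{|\sin\pi n\theta|}\geq n .
$$
Let $\chi\geq0$ be a non-zero smooth function supported in $[1,2]$. Integrate both expressions against $T^{-1}\chi(y/T)\,\ee^{ut}\,\D y$. The first tends to $b_u\int\chi$ as $T\to\infty$. In the second we may replace $\chi(y/T)$ by $\chi(\pm x_n/T)$, with total error $O(T^{-1}\log T)$, and then integrate by residues. We conclude that
\begin{equation}\label{weyl}
\frac1T\sum_{n\leq2T}\chi(x_n/T)\,\ee^{\ii ux_n}
\end{equation}
has a non-zero limit.

Let $p/q$ run through the convergents of $\theta$, put $\eta=q\theta-p$, so that $q|\eta|<1$, and take $T=|\eta|^{-5/2}$. Fix a small $\kappa>0$. Apart from $o(T)$ terms, the range of summation splits into progressions $n=n_1+jq$ with $0\leq j<H:=\lfloor\kappa/|\eta|\rfloor$. Discard the progressions which contain some $n$ with $n<\kappa T$, or with $n\theta$ within $\kappa$ of $\frac12\ZZ$. By equidistribution, this removes $O(\kappa T)$ terms.

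On each remaining progression $x_n=(n_1+jq)\,G(n_1\theta+j\eta)$, where $G(\phi)=1/|\sin\pi\phi|$. The function $G'''$ has no zeros outside $\frac12\ZZ$, and $q\eta^2<|\eta|$. So the third derivative of $x_n$ in $j$ has exact order $\lambda:=T|\eta|^3=|\eta|^{1/2}$. By van der Corput's third derivative test \cite[Thm.~5.11]{tit}, the partial sums of $\ee^{\ii ux_n}$ along the progression are
$$
O\big(H\lambda^{1/6}+H^{1/2}\lambda^{-1/6}\big)=o(H).
$$
The weight $\chi(x_n/T)$ has bounded variation there. Hence the limit of \eqref{weyl} is $O(\kappa)$ for every $\kappa$, which is a contradiction.
\endproof

\end{document}
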